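\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newcounter{Item}[section]
\renewcommand{\theItem}{\thesection.\arabic{Item}}
\newenvironment{St}[1]{\refstepcounter{Item}\par\vspace{0.4cm}\noindent
{\bf (\theItem)}\ {\sc #1:}\ \it}{\par\vspace{0.4cm}}
\newenvironment{Pf}[1][Proof]{\par\noindent{\sc #1:} }{\quad$\blacksquare$\par\vspace{0.4cm}}

\title{On symplectic forms which come from no fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct surface bundles over surfaces which fibre in only one
way, yet carry arbitrarily many inequivalent symplectic forms. All but one
of these forms are neither equivalent nor cohomologous to a form with
symplectic fibres. So Thurston's construction does not account for all the
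symplectic structures on a surface bundle.
\end{abstract}

\section{Introduction}

A \emph{surface bundle} will mean a smooth oriented fibre bundle
$p:X\to\Sigma$ whose fibre $F$ and base $\Sigma$ are closed connected oriented
surfaces, of genera $g\geq2$ and $h\geq2$. Thurston \cite{Th} showed that $X$
has a symplectic form for which the fibres are symplectic. This paper is about
the converse.

\begin{St}{Definition}
A symplectic form on a closed four-manifold $X$ is \emph{fibred} if, for some
smooth bundle projection from $X$ to a surface, the fibres are connected and
symplectic. Two forms are \emph{equivalent} if one is joined by a path of
symplectic forms to the pullback of the other by a diffeomorphism.
\end{St}

\noindent Is every symplectic form on a surface bundle equivalent to a fibred
form? Is it at least cohomologous to one? We do not know a printed source for
these questions in this form, but they are the higher genus versions of
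questions answered positively for ruled surfaces and for products $S^1\times N$.
We show that both answers are negative. Write $K(\omega)=-c_1(X,\omega)$.

\begin{St}{Theorem}\label{main}
Let $h\geq3$ and $n\geq1$, or let $(h,n)=(2,1)$. There is a surface bundle $X$,
with base of genus $h$ and fibre $F$ of genus $g=2nh$, having the following
properties for each of its two orientations.
\begin{enumerate}
\item Every surface bundle structure on $X$ has fibre subgroup $\pi_1(F)$.
\item There are $2^n$ pairwise inequivalent symplectic forms $\omega_S$ inducing
the orientation, indexed by the subsets $S$ of an $n$-element set, with
$$K(\omega_S)\cdot[F]\ =\ 2g-2-4(h-1)|S|.$$
\item For $S\neq\emptyset$ the form $\omega_S$ is neither equivalent nor
cohomologous to a fibred form.
\end{enumerate}
\end{St}

\noindent For $h=3$ the Euler characteristic is $48n-8$, so the number of forms
grows exponentially with it. We compare the theorem with earlier work.

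\vspace{0.2cm}
\noindent$\bullet$ \textbf{Converses to Thurston's theorem:}
Every symplectic form on a sphere bundle over a surface is fibred, by the
classification completed by Lalonde and McDuff \cite{LM}. Friedl and Vidussi
\cite{FV} proved that $S^1\times N^3$ is symplectic only if $N$ fibres over the
circle, and that the $H^1(N)$-component of any symplectic class is a fibred
class. For those products, then, the symplectic classes are governed by the
fibrations. By (\ref{main}) this principle fails once base and fibre are both
hyperbolic.

\vspace{0.2cm}
\noindent$\bullet$ \textbf{Multiple fibrations:}
McMullen and Taubes \cite{MT} obtained inequivalent symplectic forms from
different fibrations of a three-manifold. LeBrun \cite{Le} found surface
bundles with two inequivalent forms, namely certain Kodaira fibrations with the
orientation reversed. Both of his forms are fibred. Salter \cite{Sa}
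constructed bundles with exponentially many fibrations, by gluing copies of
$\Sigma\times\Sigma$ along graphs of deck transformations. Our manifolds follow
Salter's gluing pattern. We twist his blocks so as to destroy all but one of
the fibrations while keeping the symplectic forms.

\vspace{0.2cm}
\noindent The forms come from the following criterion. Suppose surface bundles
$M_1,\dots,M_m$ over $\Sigma$ are placed at the vertices of a tree. For each
edge, choose a section of each of the two adjacent bundles, with opposite and
\emph{non-zero} self-intersections. The sections chosen in any one $M_i$ are to
be disjoint. Fibrewise connected sum along these \emph{gluing sections}
produces a surface bundle over $\Sigma$, which we call a \emph{section sum}.

\begin{St}{Theorem}\label{criterion}
Let $X$ be a section sum of $M_1,\dots,M_m$, where $m\geq2$ and $M_i$ has fibre
genus $g_i$. Let $S$ be a set of indices such that, for each $i\in S$, there is
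a symplectic form on $M_i$ which induces the given orientation, is positive on
the fibres, and makes the gluing sections Lagrangian. Then $X$ has a symplectic
form $\omega_S$, inducing the given orientation, with
$$K(\omega_S)\cdot[F]\ =\ 2g-2-4\sum_{i\in S}(g_i-1).$$
If $S\neq\emptyset$ and the monodromy fixes no non-zero class in $H^1(F;\Q)$,
then $\omega_S$ is not equivalent to a fibred form. If also $b^+(X)>1$, it is
not cohomologous to one.
\end{St}

\noindent The proof uses Gompf's symplectic sum and his perturbation of
Lagrangian surfaces \cite{Go}. It also uses a technique of Smith \cite{Sm}, who
made one smooth sum along Lagrangian tori symplectic in several ways by
changing signs on the summands. The smallest example has two summands, and
gives the following.

\begin{St}{Corollary}\label{small}
For every $h\geq2$ there is a genus four surface bundle over the surface of
genus $h$ with a symplectic form which is neither equivalent nor cohomologous
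to a fibred form.
\end{St}

\noindent All our examples have reducible monodromy. We do not decide the
questions for products of two surfaces or for bundles with irreducible
monodromy. Section 2 proves (\ref{criterion}), and Section 3 proves
(\ref{main}) and (\ref{small}).

\section{Sums along Lagrangian sections}

Cohomology has rational coefficients unless stated otherwise. Total spaces are
oriented by the base and the fibre, and sections by the base. For a surface
bundle $p:X\to\Sigma$ with vertical tangent bundle $V$, put
$$k\ =\ -e(V)-p^*e(T\Sigma),\qquad\text{so that}\qquad k\cdot[F]=2g-2.$$
If $\omega$ induces the orientation and is positive on the fibres, then
$TX=V\oplus V^{\perp}$ with $V^\perp\cong p^*T\Sigma$, and so $K(\omega)=k$.
Such forms exist by \cite{Th}. After adding a large multiple of an area form
from the base, they are positive on any given finite set of sections.

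\vspace{0.2cm}
\noindent Now let $X$ be a section sum, and let $k_i$ be the class just defined
for $M_i$. Let $X_i\subset M_i$ be the complement of thin open disc bundles
around the gluing sections. Then $X$ is the union of the $X_i$, joined along
one circle bundle over $\Sigma$ for each edge of the tree. There is a
fibre-preserving map
$$\pi_i:X\longrightarrow M_i,$$
of degree one on each fibre, which collapses every component of
$X\setminus X_i$ onto the corresponding section. Its restriction to $X_i$ is
homotopic to the inclusion.

\begin{St}{Lemma}\label{restrict}
The restriction map $H^2(X)\to\bigoplus_iH^2(X_i)$ is injective.
\end{St}

\begin{Pf}
Let $Y_e$ be the circle bundle belonging to an edge $e$. By Mayer--Vietoris it
suffices to show that the difference map
$\bigoplus_iH^1(X_i)\to\bigoplus_eH^1(Y_e)$ is onto. The Euler number of $Y_e$
is non-zero, so $H^1(Y_e)=p^*H^1(\Sigma)$. On classes pulled back from
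$\Sigma$, the difference map is the coboundary map of the tree with
coefficients in $H^1(\Sigma)$. This is onto.
\end{Pf}

\noindent We need Gompf's theorem \cite[Theorem 1.4]{Go} in the following form.
Let two symplectic four-manifolds contain closed connected symplectic surfaces
of the same genus and area, and of opposite self-intersection. Fix an
orientation-preserving identification of the surfaces, covered by an
orientation-reversing isomorphism of their normal bundles. Then the resulting
smooth sum has a symplectic form which agrees with the given forms outside
small neighbourhoods of the surfaces.

\begin{St}{Proposition}\label{canonical}
For $X$ and $S$ as in the first part of (\ref{criterion}), there is a symplectic
form $\omega_S$ on $X$, inducing the given orientation, with
$$K(\omega_S)\ =\ k-2\sum_{i\in S}\pi_i^*k_i.$$
Different sets $S$ give different classes.
\end{St}

\begin{Pf}
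For $i\notin S$, choose a form on $M_i$ which is positive on the fibres and on
the gluing sections, with canonical class $k_i$.

For $i\in S$, let $\omega_i$ be the form in the hypothesis. The gluing sections
are disjoint and have non-zero squares, so they are linearly independent in
$H_2(M_i;\R)$. Hence some closed two-form $\beta$ has positive integral on each
of them. After adding an exact form, $\beta$ restricts to a positive area form
on each (this is \cite[Lemma 1.6]{Go}). The sections are Lagrangian for
$\omega_i$. So for small $t>0$ the form
$$-\omega_i+t\beta$$
is symplectic and positive on the gluing sections. It induces the same
orientation of $M_i$ as $\omega_i$, and its canonical class is $-k_i$.

Working outwards from a root of the tree, rescale these forms by positive
constants until the two sections of each edge have equal area. The orientations
of the sections and of their normal bundles do not depend on $S$. We may
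therefore apply Gompf's theorem with the normal bundle identifications which
define $X$. By uniqueness of tubular neighbourhoods, the result is a form
$\omega_S$ on the fixed manifold $X$. Its canonical class restricts on $X_j$ to
$-k_j$ if $j\in S$, and to $k_j$ otherwise.

The class $k$ restricts to $k_j$ on every $X_j$. Let $i\in S$ and let $D$ be a
gluing section of $M_i$. Since $D$ is Lagrangian, $TM_i|_D$ is the
complexification of $TD$, and so $k_i|_D=0$. For $j\neq i$ the map
$\pi_i|_{X_j}$ factors through such a section. Thus $\pi_i^*k_i$ restricts to
zero on $X_j$, and to $k_i$ on $X_i$. The two sides of the formula now agree on
every piece, and (\ref{restrict}) shows that they are equal.

For the last statement it is enough to see that $k_i|_{X_i}\neq0$ when
$i\in S$. Otherwise $k_i$ would be dual to a linear combination of the gluing
sections. It vanishes on each of them, and their squares are non-zero, so the
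combination would be trivial. But $k_i$ is non-zero on the fibre.
\end{Pf}

\noindent We next rule out other fibrations. The argument is a standard one;
compare Johnson \cite{Jo} and Salter \cite{Sa}.

\begin{St}{Lemma}\label{unique}
Let $X$ be a surface bundle whose monodromy fixes no non-zero class in
$H^1(F)$. Let $q:X\to B$ be any bundle projection to an oriented surface, with
connected fibre $F'$. Then $\pi_1(F')=\pi_1(F)$ in $\pi_1(X)$. Consequently
every fibred form $\omega$ on $X$ has $|K(\omega)\cdot[F]|=2g-2$.
\end{St}

\begin{Pf}
The manifold $X$ is aspherical with positive Euler characteristic, so $B$ and
$F'$ have genus at least two. A finitely generated normal subgroup of a closed
hyperbolic surface group is trivial or of finite index.

If $q_*\pi_1(F)$ had finite index, then $H^1(B)\to H^1(X)\to H^1(F)$ would be
injective. Its image consists of invariant classes, so this is impossible.
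Hence $\pi_1(F)\subset\pi_1(F')$. The quotient $\pi_1(F')/\pi_1(F)$ is a
finitely generated normal subgroup of infinite index in $\pi_1(\Sigma)$, and is
therefore trivial.

By asphericity, $F'$ has genus $g$ and $[F']=\pm[F]$. The final claim is the
adjunction formula for a symplectic fibre.
\end{Pf}

\begin{Pf}[Proof of (\ref{criterion})]
Take $\omega_S$ from (\ref{canonical}). Since $\pi_i^*k_i\cdot[F]=2g_i-2$, the
value of $K(\omega_S)\cdot[F]$ is as stated. For $S\neq\emptyset$ it is less
than $2g-2$. As $g=\sum g_i$ and $m\geq2$, it is at least
$$2g-2-4(g-m)\ >\ -(2g-2).$$
By (\ref{unique}), $\pm K(\omega_S)$ is not the canonical class of any fibred
form. Pullbacks of fibred forms by diffeomorphisms are fibred, and $K$ is
constant along paths. So $\omega_S$ is not equivalent to a fibred form.

Now let $b^+(X)>1$. Taubes \cite{Ta1,Ta2} proved that $\pm K(\omega)$ are
Seiberg--Witten basic classes for any symplectic form $\omega$. He also proved
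that every basic class $c$ satisfies
$|c\cdot[\omega]|\leq K(\omega)\cdot[\omega]$, with equality only if
$c=\pm K(\omega)$. Applying this in both directions to two cohomologous forms
shows that their canonical classes agree up to sign. So $\omega_S$ is not
cohomologous to a fibred form.
\end{Pf}

\section{Bundles with one fibration and many forms}

We first build the summands. Let $a_1,b_1,a_2,b_2$ be standard curves on a genus
two surface. Realise $\Sigma$ as the cyclic cover defined by sending $a_1,a_2$
to $1\in\Z/(h-1)$ and $b_1,b_2$ to $0$. Let $\tau$ generate the deck group, and
let $\sigma$ be a $\tau$-invariant area form. For $h\geq3$ the map $\tau$ has no
fixed points.

The preimages $\gamma_1,\gamma_2$ of $a_1,a_2$ are disjoint, connected,
$\tau$-invariant and independent in homology. So there are disjoint one-holed
tori $T_1,\dots,T_h\subset\Sigma$ with $\gamma_1\subset T_1$ and
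$\gamma_2\subset T_2$. Put
$$A=\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$
Using Dehn twists, choose $\sigma$-preserving diffeomorphisms $\phi_1,\phi_2$ of
$\Sigma$ as follows. The map $\phi_1$ is supported in $T_2\cup\dots\cup T_h$ and
acts by $A$ on the first homology of each of these tori. The map $\phi_2$ is
supported in $T_1$ and acts by $A$ on $H_1(T_1;\Z)$. Note that $\phi_j$ is the
identity near $\gamma_j$.

Cut $\Sigma\times\Sigma$ along $\gamma_j\times\Sigma$ and reglue by
$\mathrm{id}\times\phi_j$, for $j=1,2$. The result is a surface bundle
$p:M\to\Sigma$. The area form of the second factor descends to a closed form
$\eta$ on $M$ with $\eta\wedge\eta=0$. If $x$ is near $\gamma_j$, then $\phi_j$
is the identity near both $x$ and $\tau x$. Hence the graphs
$$D=\{(x,x)\},\qquad D'=\{(x,\tau x)\}$$
descend to sections of $M$. Each has square $2-2h$, and they are disjoint when
$h\geq3$. Write $\overline M$ for $M$ with the orientation of its fibre
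reversed.

\begin{St}{Lemma}\label{block}
The form $p^*\sigma-\eta$ is symplectic, induces the orientation of
$\overline M$, and is positive on its fibres. The sections $D$ and $D'$ are
Lagrangian for it.
\end{St}

\begin{Pf}
The form is closed, its square is $2\,p^*\sigma\wedge(-\eta)$, and it restricts
to $-\sigma$ on each fibre. Both $p^*\sigma$ and $\eta$ pull back to $\sigma$ on
either section.
\end{Pf}

\noindent Let $M^\sharp$ be made in the same way from $\phi_1^2$ and $\phi_2^2$.
Everything above applies to it as well. Since $\det(A-I)=-1$ and
$\det(A^2-I)=-5$, the group $H_1(M;\Z)$ is torsion-free and $H_1(M^\sharp;\Z)$
is not. Define $X$ to be the section sum of the chain
$$M_1=M,\quad M_2=\overline M,\quad M_3=M,\quad\dots,\quad
M_{2n-1}=M,\quad M_{2n}=\overline{M^\sharp}.$$
Here $M_i$ is glued to $M_{i+1}$ along the copies of $D$ if $i$ is odd, and
along the copies of $D'$ if $i$ is even. For $n=1$ only $D$ is used, so $h=2$
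is then allowed. The fibre $F$ has genus $2nh$.

The maps $\pi_i$ identify $H^1(F)$, as a monodromy module, with the direct sum
of the corresponding modules for the $M_i$. No positive power of $A$ has
eigenvalue one. So no non-zero class in $H^1(F)$ is fixed by the monodromy
group, or by any of its subgroups of finite index. Novikov additivity shows
that each $M_i$, and then $X$, has signature zero. Therefore
$$b^{\pm}(X)\ =\ \tfrac12\chi(X)-1+2h\ >\ 1.$$

By (\ref{block}), Theorem (\ref{criterion}) applies to every set
$S\subset\{2,4,\dots,2n\}$. Together with (\ref{unique}), this proves all of
(\ref{main}) for the given orientation except the inequivalence of the forms
$\omega_S$. For that we show that the summands can be recovered from $X$.

The necks of the sum meet $F$ in curves $\delta_1,\dots,\delta_{2n-1}$. These
cut $F$ into a chain of subsurfaces $F_i=F\cap X_i$.

\begin{St}{Lemma}\label{curves}
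Up to isotopy, the $\delta_j$ are the only essential simple closed curves in
$F$ with finite orbit under the monodromy group.
\end{St}

\begin{Pf}
Suppose $c$ is another such curve, in minimal position with the $\delta_j$. It
meets some $F_i$ in a non-peripheral curve or in essential arcs. In the second
case, take the non-peripheral boundary curves of a regular neighbourhood of the
union of one arc with $\partial F_i$. These exist because $F_i$ has positive
genus. In either case we obtain an essential non-peripheral curve $c'$ in $F_i$
with finite orbit.

Let $\Sigma_0\subset\Sigma$ be the complement of thin annuli around $\gamma_1$
and $\gamma_2$, and take the base point $x$ in $\Sigma_0$. Identify the interior
of $F_i$ with $\Sigma\setminus\{x\}$ or $\Sigma\setminus\{x,\tau x\}$. There are
two cases.

First suppose that $c'$ is essential and non-peripheral in
$\Sigma\setminus\{x\}$. Over $\Sigma_0$ the bundle $M_i$ is a product and $D$ is
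the diagonal. So a loop $\ell$ in $\Sigma_0$ acts on $\Sigma\setminus\{x\}$ by
pushing the puncture along $\ell$. If $\ell$ fills $\Sigma_0$, then by Kra's
theorem \cite{Kr} this map is pseudo-Anosov on $\Sigma_0\setminus\{x\}$. Since
$c'$ has finite orbit, it can be isotoped into one of the two annuli. Thus
$[c']=\pm[\gamma_1]$ or $\pm[\gamma_2]$ in $H_1(\Sigma)$. But $[\gamma_1]$ has
infinite orbit under $\phi_2$, and $[\gamma_2]$ under $\phi_1$. This is a
contradiction.

Otherwise there are two punctures, and $c'$ bounds a disc containing both. A
subgroup of finite index in $\pi_1(\Sigma)$ then preserves the isotopy class of
the arc joining $x$ to $\tau x$ in this disc. Pull $M_i$ back to the
corresponding cover of $\Sigma$. The lifts of $D$ and $D'$ define conjugate
splittings of the fundamental group, and so they are homotopic. This is
impossible, because they are disjoint and have non-zero squares.
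\end{Pf}

\begin{St}{Proposition}\label{rigid}
Every orientation-preserving diffeomorphism $f$ of $X$ satisfies
$f^*K(\omega_S)=\pm K(\omega_S)$ for every $S$.
\end{St}

\begin{Pf}
We use the following standard consequence of the theorems of
Dehn--Nielsen--Baer and Earle--Eells \cite{EE,FM}. An isomorphism between the
fundamental groups of two surface bundles which matches the fibre subgroups is
induced by a fibre-preserving diffeomorphism.

By (\ref{unique}) and asphericity we may thus assume that $f$ preserves fibres.
It has the same degree $\varepsilon=\pm1$ on the base and on the fibre, so
$f^*k=\varepsilon k$. The induced mapping class of $F$ normalises the monodromy
group. By (\ref{curves}) it permutes the $\delta_j$, and so it preserves or
reverses the chain $F_1,\dots,F_{2n}$.

The homomorphism $(\pi_i)_*:\pi_1(X)\to\pi_1(M_i)$ is onto. Its kernel is
normally generated by the loops in $F\setminus F_i$. If $f$ reversed the chain,
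it would therefore induce an isomorphism $\pi_1(M_1)\cong\pi_1(M_{2n})$. The
torsion in $H_1$ excludes this.

So $f$ preserves each kernel, and induces an automorphism of $\pi_1(M_i)$ which
preserves the fibre subgroup. Realise it by a fibre-preserving diffeomorphism
$f_i$ of $M_i$. Then $\pi_i\circ f$ is homotopic to $f_i\circ\pi_i$, and $f_i$
has degree $\varepsilon$ on base and fibre. It follows that
$$f^*\pi_i^*k_i\ =\ \pi_i^*f_i^*k_i\ =\ \varepsilon\,\pi_i^*k_i.$$
Now apply the formula of (\ref{canonical}).
\end{Pf}

\begin{Pf}[Proof of (\ref{main})]
Suppose that $\omega_S$ and $\omega_{S'}$ are equivalent. They induce the same
orientation, so (\ref{rigid}) gives $K(\omega_S)=\pm K(\omega_{S'})$. Both
classes take a value at least $4n-2>0$ on $[F]$, so the sign is positive. Then
$S=S'$ by (\ref{canonical}).

For the other orientation of $X$, reverse the orientation of $F$. This
reverses every summand. Lemma (\ref{block}) then applies to the $n$ odd
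indices, and the rest of the argument is unchanged.
\end{Pf}

\begin{Pf}[Proof of (\ref{small})]
The case $(h,n)=(2,1)$ gives a genus four bundle over the genus two surface,
with a form $\omega$ for which $K(\omega)\cdot[F]=2$. Pull back the bundle and
the form along a connected cover of the base of degree $h-1$. The value on the
fibre is still $2$, the monodromy still fixes no non-zero class in $H^1(F)$, and
$b^+>1$. By (\ref{unique}) every fibred form has value $\pm6$. We conclude as in
the proof of (\ref{criterion}).
\end{Pf}

\end{document}
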